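\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\lla{\langle\!\langle}
\newcommand\rra{\rangle\!\rangle}
\newcommand\BB{\mathcal B}
\newcommand\OO{\mathcal O}
\DeclareMathOperator{\ord}{ord}

\title[Algebraic noncommutative series]
{An embedding theorem and a Liouville inequality\\
for algebraic noncommutative series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider proper systems of noncommutative algebraic equations that are
nondegenerate at infinity. We show that every polynomial relation satisfied by
the solution lies in the ideal generated by the equations, and that any other
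polynomial of degree~$e$ vanishes on the solution to order $O(e^2)$.
In characteristic zero this applies to a general system on at least two letters.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field, and let $X=\{x_1,\dots,x_n\}$ and $Y=\{y_1,\dots,y_m\}$ be
disjoint alphabets with union~$Z$. We write $(P,w)$ for the coefficient of a
word~$w$ in a polynomial or series~$P$. A system of equations
\begin{equation}\label{system}
y_k=p_k \qquad (k=1,\dots,m)
\end{equation}
with $p_k\in K\langle Z\rangle$ is \emph{proper} if $(p_k,1)=(p_k,y_j)=0$ for
all $j,k$. It then has a unique solution $(S_1,\dots,S_m)$ in $K\lla X\rra$
without constant terms (see~\cite{Sch} or \cite[Th.\,IV.1.1]{SS}). Up to
additive constants, the series obtained in this way are the \emph{algebraic}
series. Put $R_k=y_k-p_k$, let $J$ be the two-sided ideal generated by
$R_1,\dots,R_m$, and define a homomorphism
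\begin{equation*}
\pi: K\langle Z\rangle \to K\lla X\rra, \qquad x_i\mapsto x_i,\quad y_k\mapsto S_k .
\end{equation*}
The \emph{order} $\ord S$ of a nonzero series is the length of a shortest word
in its support.

The commutative image of an algebraic series is an algebraic function. This
fact underlies the theorems of Kontsevich~\cite{Ko} and of Kassel and
Reutenauer~\cite{KR} on zeta functions over free group algebras. Much less is
known about the series themselves. Which polynomials $P$ satisfy $\pi(P)=0$?
And if $\pi(P)\neq0$, how many of its coefficients can vanish?

We answer the first question, and give a bound for the second, when the system
is \emph{nondegenerate}. This is a condition of linear algebra on the terms of
highest degree of the equations, evaluated at points at infinity of the
commutative image (Definition~\ref{def-nondeg}).

\begin{theorem}\label{main}
Suppose that the proper system~\eqref{system} is nondegenerate.

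\textup{(a)} The kernel of $\pi$ is $J$.

\textup{(b)} There is a constant $C$ such that
$\ord \pi(P)\leq C\,(\deg P)^2$ for all $P\notin J$.
\end{theorem}

\begin{theorem}\label{generic}
Let $K$ have characteristic zero, and let $n\geq2$, $m\geq 1$ and
$d_1,\dots,d_m\geq2$. In the affine space of proper systems with
$\deg p_k\leq d_k$, the nondegenerate systems contain a nonempty Zariski open set.
\end{theorem}

The number of equations is not restricted in terms of the number of letters.

\begin{coro}\label{coro}
Let $K$ be algebraically closed of characteristic zero and $N\geq m+2$. The
algebra with $N$ generators and $m$ general relations of prescribed degrees
$\geq2$ embeds into $K\lla x_1,\dots,x_{N-m}\rra$. In particular it has no zero
divisors and embeds into a division ring.
\end{coro}

Some hypothesis is needed in Theorem~\ref{main}\,(a). The series
$\sqrt{1-x_1^2}$ commutes with~$x_1$, although their commutator is not in the
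ideal generated by the defining equation. By contrast, the relations satisfied
by $\sqrt{1-x_1^2-x_2^2}$ all follow from its defining equation
(see Section~\ref{sphere}).

The motivation is the problem of deciding whether two algebraic series are
equal. It contains the multiplicity equivalence problem for context-free
grammars and the equivalence problem for unambiguous grammars. Special cases
were settled by Harju and Karhum\"aki~\cite{HK} and by
S\'enizergues~\cite{Se}. For commuting variables it is decidable, and orders of
vanishing can be bounded (see~\cite{SS,BC}). Substituting matrices of a fixed
size does not suffice in general, because of polynomial identities~\cite{Mk}.

Over a computable field, Theorem~\ref{main}\,(a) decides whether
$\pi(P)=\pi(Q)$ for any nondegenerate system: one enumerates in parallel the
elements of~$J$ and the coefficients of~$\pi(P-Q)$. We also show that upper
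triangular matrices of size $2\deg P+1$ detect every nonzero~$\pi(P)$
(Proposition~\ref{key}). \emph{We do not solve the general equality problem}:
our method gives no information on degenerate systems.

Part~(a) is an analogue of the Magnus embedding of a free group~\cite{Ma}.
Ivanov and Lopatkin~\cite{IL} observe that algebras such as
$K\langle Z\rangle/J$ have the same completion as a free algebra, but need not
be residually nilpotent. They obtain parafree algebras by dividing out the
intersection of the powers of the augmentation ideal. Our theorems show that
for a general system this intersection is already zero.

Some ideas in the proof come from earlier work. The calculus of derivatives and
triangular matrices in Section~\ref{sec-der} is classical, see Lewin~\cite{Le}.
Jaikin-Zapirain~\cite{JZ} proves residual nilpotence of certain groups by
excluding torsion from a module of differentials, and our argument follows the
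same pattern. The use of leading terms at infinity is modelled on the theory of
Bieri, Neumann and Strebel~\cite{BNS}. The additional step here is to expand a
\emph{second} derivative at infinity in its middle variable.

Nondegenerate systems are defined in Section~\ref{sec-def}. In
Section~\ref{sec-der} we introduce the depth of a series and establish two
chain rules. Theorem~\ref{main} is proved in Section~\ref{sec-proof}.
Section~\ref{sec-exa} treats two single equations and then the general system,
which gives Theorem~\ref{generic} and Corollary~\ref{coro}.

\section{Nondegenerate systems}\label{sec-def}

\subsection{General definitions}

We give each $z\in Z$ a positive integer degree. In Theorem~\ref{main} these
degrees are arbitrary; in Theorem~\ref{generic} and Corollary~\ref{coro} they
are all~$1$. Let $d_k=\deg R_k$, and let $\bar R_k$ be the homogeneous
component of degree~$d_k$ of~$R_k$.

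Let $A$ be the image of~$\pi$. For a real number~$j$, let $A_j$ be the image of
the polynomials of degree $\leq j$; it is zero if $j<0$. Tensor products of
filtered spaces are filtered by total degree, so that
$(A\otimes A)_j=\sum_{i+i'\leq j}A_i\otimes A_{i'}$.

Let $t=(t_x)_{x\in X}$ be commuting variables and
$\eps:K\lla X\rra\to K[[t]]$ the commutative image. For $w\in Z^*$ we shorten
$\eps\pi(w)$ to $\eps(w)$. Let $F$ be the field of fractions of~$\eps(A)$. The
series $\eps(y_1),\dots,\eps(y_m)$ satisfy $m$ equations over $K[t]$ whose
Jacobian has constant term~$1$, so $F$ is a finite extension of~$K(t)$.

\subsection{Places at infinity}

A \emph{place at infinity} consists of a field $L\supseteq K$, an integer
$q\geq1$ and a $K$-embedding $\iota:F\to L((s))$ such that
\begin{equation*}
\iota\eps(z)=s^{-q\deg z}\bigl(\zeta_z+O(s)\bigr)\qquad(z\in Z)
\end{equation*}
for some $\zeta\in L^Z$, called its \emph{centre}. For $\ell,r\in L^Z$ define
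vectors $\lambda(\ell)$, $\rho(r)$ and $\beta(\ell,r)$ in~$L^m$ by
\begin{gather*}
\lambda_k(\ell)=\sum_{z,w}(\bar R_k,zw)\,\ell_z\,w(\zeta),\qquad
\rho_k(r)=\sum_{w,z}(\bar R_k,wz)\,w(\zeta)\,r_z,\\
\beta_k(\ell,r)=\sum_{z,w,z'}(\bar R_k,zwz')\,\ell_z\,w(\zeta)\,r_{z'} .
\end{gather*}
Here $z,z'$ run over $Z$ and $w$ over~$Z^*$. The place is \emph{regular} if the
linear maps $\lambda,\rho:L^Z\to L^m$ are both surjective.

\begin{definition}\label{def-nondeg}
The system~\eqref{system} is nondegenerate if there are regular places at
infinity, with a common field~$L$, such that the vectors $\beta(\ell,r)$ with
$\lambda(\ell)=\rho(r)=0$, taken over all these places, span~$L^m$.
\end{definition}

The following lemma supplies places. Let $V\subseteq\bar K^Z$ be the set of
common zeros of $R_1,\dots,R_m$, viewed as commutative polynomials.

\begin{lemma}\label{places}
Suppose that all letters have degree~$1$ and that $V$ is irreducible. Let
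$\zeta\neq0$ be a common zero of $\bar R_1,\dots,\bar R_m$ in~$\bar K^Z$ at which
their ordinary Jacobian matrix has rank~$m$. Then $\zeta$ is the centre of a
place at infinity whose field is a rational function field
$L=\bar K(c_2,\dots,c_n)$.
\end{lemma}

\begin{proof}
The variety $V$ is smooth of dimension~$n$ at the origin, and $\eps(A)$ is a
domain containing~$K[t]$. Hence $F$ is the function field of~$V$ over~$K$.

Homogenize the equations with a variable~$z_0$, and choose $z'\in Z$ with
$\zeta_{z'}\neq0$. The resulting projective scheme is smooth of dimension~$n$ at
$(0:\zeta)$, and $s=\zeta_{z'}z_0/z'$ belongs to a system of local coordinates
$s,u_2,\dots,u_n$. This point therefore lies on the closure of~$V$. The
substitution $u_i\mapsto c_is$ embeds its completed local ring into $L[[s]]$,
and gives the required place with $q=1$.
\end{proof}

\section{Derivatives of noncommutative series}\label{sec-der}

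\subsection{Depth}

Let $E\supseteq K$ be a field. Take independent copies $t_0,t_1,\dots$ of the
family~$t$. For $S\in E\lla X\rra$ and a word $\alpha=a_1\cdots a_h\in X^*$ put
\begin{equation*}
\Delta_\alpha S=\sum_{u_0,\dots,u_h\in X^*}(S,u_0a_1u_1\cdots a_hu_h)\,
u_0(t_0)\cdots u_h(t_h)\in E[[t_0,\dots,t_h]].
\end{equation*}
The \emph{depth} of $S$ is the least length of a word $\alpha$ with
$\Delta_\alpha S\neq0$. It is infinite only for $S=0$.

Let $\theta_\alpha$ be the continuous homomorphism sending $x\in X$ to the
following matrix with indices $0,\dots,h$: its $i$-th diagonal entry is
$x(t_i)$, its $(i-1,i)$-entry is $1$ if $x=a_i$, and all other entries are zero.
Then
\begin{equation}\label{theta}
\theta_\alpha(S)_{ij}=(\Delta_{a_{i+1}\cdots a_j}S)(t_i,\dots,t_j)\qquad(i\leq j).
\end{equation}

Let $\BB_E$ be the ring of formal sums $\sum c_{u,v}\,u\otimes v$, where
$u,v\in X^*$ and $c_{u,v}\in E$, with the product
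\begin{equation*}
(u\otimes v)(u'\otimes v')=uu'\otimes v'v .
\end{equation*}
It contains $A\otimes A$. An element of~$\BB_E$ has \emph{depth} $\geq\kappa$ if
it is annihilated by $\Delta_\alpha\otimes\Delta_{\alpha'}$ whenever the lengths
of $\alpha$ and~$\alpha'$ add up to less than~$\kappa$. By the product rule
contained in~\eqref{theta}, such elements form a two-sided ideal. The condition
is also preserved when a $K$-linear map is applied to all coefficients.

\begin{lemma}\label{tensor}
Let $c$ and $e$ be nonnegative integers.

\textup{(a)} Suppose that for all $j\leq e$ the nonzero elements of $A_j$ have
depth $\leq cj$. Then the nonzero elements of $(A\otimes A)_e$ have depth $\leq ce$.

\textup{(b)} Suppose that for all $j\leq e$ the nonzero elements of $\eps(A_j)$
have order $\leq cj$. Then for every~$h$ the nonzero elements of
$(\eps(A)^{\otimes(h+1)})_e\subset K[[t_0,\dots,t_h]]$ have order $\leq ce$.
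\end{lemma}

\begin{proof}
(a) The finite-dimensional space $A_e$ has a basis $(f_i)$ adapted both to the
filtration by degree and to the filtration by depth. Let $j_i$ and $\nu_i$ be
the degree and the depth of~$f_i$, so that $\nu_i\leq cj_i$. For each~$\nu$, the
families $(\Delta_\alpha f_i)_{\alpha\in X^\nu}$ with $\nu_i=\nu$ are linearly
independent. Hence the depth of $\sum c_{ii'}f_i\otimes f_{i'}$ is the least
value of $\nu_i+\nu_{i'}$ with $c_{ii'}\neq0$. In an element of
$(A\otimes A)_e$ only pairs with $j_i+j_{i'}\leq e$ occur.

(b) The proof is the same, using the homogeneous components of lowest degree.
\end{proof}

\subsection{Two chain rules}

For $P\in K\langle Z\rangle$ and $z\in Z$ put
\begin{equation*}
\partial_zP=\sum_{u,v\in Z^*}(P,uzv)\,\pi(u)\otimes\pi(v)\in A\otimes A .
\end{equation*}
Now let $E\supseteq F$. We call $\ell\in E\lla X\rra^Z$ a \emph{left cocycle},
and $r\in E\lla X\rra^Z$ a \emph{right cocycle}, if respectively
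\begin{equation}\label{cocycle}
\sum_{u,z,v}(R_k,uzv)\,\eps(v)\,\pi(u)\,\ell_z=0,\qquad
\sum_{u,z,v}(R_k,uzv)\,\eps(u)\,r_z\,\pi(v)=0
\end{equation}
for all~$k$. Given such cocycles, put
\begin{equation*}
P''(\ell,r)=\sum_{u,z,w,z',v}(P,uzwz'v)\,\eps(w)\;
\pi(u)\ell_z\otimes r_{z'}\pi(v)\in\BB_E .
\end{equation*}

\begin{prop}\label{chain}
Suppose that $\pi(P)$ has depth $\geq\kappa$. There are
$\eta_1,\dots,\eta_m\in\BB_K$ such that, modulo elements of depth $\geq\kappa-2$,
\begin{align}
\partial_zP&\equiv\sum_k\eta_k\,\partial_zR_k,\label{first}\\
P''(\ell,r)&\equiv\sum_k\eta_k\,R_k''(\ell,r)\label{second}
\end{align}
for all $z\in Z$, all fields $E\supseteq F$, and all left and right cocycles
$\ell$ and $r$ over~$E$.
\end{prop}

\begin{proof}
Since the system is proper, the matrix $(\partial_{y_j}R_k)$ has the identity as
its constant term, so it is invertible over~$\BB_K$. Define the $\eta_k$ by
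\begin{equation}\label{eta}
\partial_yP=\sum_k\eta_k\,\partial_yR_k\qquad(y\in Y).
\end{equation}

For $a\in X$ put $D_aS=\sum_{u,v}(S,uav)\,u\otimes v$. From
$D_a(SS')=(S\otimes1)D_aS'+(1\otimes S')D_aS$ we get, for every polynomial~$Q$,
\begin{equation*}
D_a\pi(Q)=\partial_aQ+\sum_j\partial_{y_j}Q\cdot D_aS_j .
\end{equation*}
Apply this to $P$ and to the $R_k$. Since $\pi(R_k)=0$, Equation~\eqref{eta} gives
\begin{equation*}
\partial_aP-\sum_k\eta_k\,\partial_aR_k=D_a\pi(P).
\end{equation*}
As $(\Delta_\alpha\otimes\Delta_{\alpha'})D_a=\Delta_{\alpha a\alpha'}$, the
right-hand side has depth $\geq\kappa-1$. This proves~\eqref{first}.

Next consider the first system in~\eqref{cocycle}. The coefficients of the
unknowns $\ell_y$ ($y\in Y$) form a square matrix over $F\lla X\rra$. Its
constant term is congruent to the identity modulo~$(t)$, hence is invertible
over~$F$. Thus for each $a\in X$ there is a unique left cocycle $\ell^a$ with
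$\ell^a_x=\delta_{a,x}$ for $x\in X$. It has coefficients in~$F$, and every left
cocycle satisfies $\ell=\sum_a\ell^a\ell_a$. Symmetrically, every right cocycle
satisfies $r=\sum_b r_b\,r^b$. Therefore
\begin{equation*}
Q''(\ell,r)=\sum_{a,b\in X}Q''(\ell^a,r^b)\,(\ell_a\otimes r_b),
\end{equation*}
and it is enough to prove~\eqref{second} for $\ell^a$ and~$r^b$. For this we may
compute over the field of fractions of~$K[[t]]$. Put
\begin{gather*}
G(S)=\sum_{u,v}(S,uav)\,v(t)\,u,\qquad G'(S)=\sum_{u,v}(S,ubv)\,u(t)\,v,\\
H(S)=\sum_{u,w,v}(S,uawbv)\,w(t)\;u\otimes v .
\end{gather*}
Distinguishing in which factor the marked letters lie, we find
\begin{gather*}
G(SS')=S\,G(S')+\eps(S')\,G(S),\qquad G'(SS')=\eps(S)\,G'(S')+G'(S)\,S',\\
H(SS')=(S\otimes1)H(S')+(1\otimes S')H(S)+G(S)\otimes G'(S').
\end{gather*}
The first two rules, applied to $\pi(R_k)=0$, show that $\ell^a_z=G(\pi(z))$ and
$r^b_z=G'(\pi(z))$. Since $H(x)=0$ for $x\in X$, the third rule then gives
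\begin{equation*}
H(\pi(Q))=Q''(\ell^a,r^b)+\sum_j\partial_{y_j}Q\cdot H(S_j).
\end{equation*}
Using~\eqref{eta} again, we obtain
\begin{equation*}
P''(\ell^a,r^b)-\sum_k\eta_k\,R_k''(\ell^a,r^b)=H(\pi(P)).
\end{equation*}
Up to the names of the variables,
$(\Delta_\alpha\otimes\Delta_{\alpha'})H=\Delta_{\alpha ab\alpha'}$. So the
right-hand side has depth $\geq\kappa-2$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec-proof}

The multipliers $\eta_k$ of Proposition~\ref{chain} are a priori infinite
series. By expanding~\eqref{second} at infinity we shall replace them by finite
tensors of small degree.

Given a place at infinity, we regard $F$ as a subfield of $E=L((s))$. Let $\OO$
be the ring of series $\sum_{i\geq0}f_is^i$ with $f_i\in L\otimes A_{i/q}$, and
$\OO_2$ the ring of such series with $f_i\in L\otimes(A\otimes A)_{i/q}$. These
are subrings of $E\lla X\rra$ and of~$\BB_E$, respectively.

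\begin{lemma}\label{lift}
Fix a regular place and vectors $\ell^0,r^0\in L^Z$ with
$\lambda(\ell^0)=\rho(r^0)=0$. There are a left cocycle $\ell$ and a right
cocycle $r$ over~$E$ such that

\textup{(i)} $s^{qe}Q''(\ell,r)\in\OO_2$ for every polynomial $Q$ of degree $\leq e$;

\textup{(ii)} the coefficient of $s^0$ in $s^{qd_k}R_k''(\ell,r)$ is the scalar
$\beta_k(\ell^0,r^0)$.
\end{lemma}

\begin{proof}
For $w\in Z^*$ put $\tilde w=s^{q\deg w}\eps(w)$. This is an element of $L[[s]]$
with constant term~$w(\zeta)$. Set $\ell_z=s^{-q\deg z}\tilde\ell_z$. After
multiplication by~$s^{qd_k}$, the equations of a left cocycle read
$\sum_zM_{kz}\tilde\ell_z=0$, where
\begin{equation*}
M_{kz}=\sum_{u,v}(R_k,uzv)\,s^{q(d_k-\deg zv)}\,\tilde v\,\pi(u).
\end{equation*}
In every term $d_k-\deg zv\geq\deg u$, so $M_{kz}\in\OO$. Moreover
$d_k-\deg zv=0$ only when $u=1$ and $\deg zv=d_k$. Hence the value of $M$ at
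$s=0$ is the matrix of~$\lambda$.

Choose $m$ columns on which this matrix is invertible. By the geometric series,
the corresponding square submatrix of $M$ is invertible over~$\OO$. Put
$\tilde\ell_z=\ell^0_z$ for the other columns and solve for the remaining
unknowns. We obtain $\tilde\ell\in\OO^Z$, whose value at $s=0$ is $\ell^0$
because $\lambda(\ell^0)=0$. We construct $r_z=s^{-q\deg z}\tilde r_z$ in the
same way. Then
\begin{equation*}
s^{qe}Q''(\ell,r)=\sum(Q,uzwz'v)\,s^{q(e-\deg zwz')}\,\tilde w\;
\pi(u)\tilde\ell_z\otimes\tilde r_{z'}\pi(v).
\end{equation*}
In every term $e-\deg zwz'\geq\deg u+\deg v$, which gives~(i). Only the terms
with $u=v=1$ and $\deg zwz'=e$ survive at $s=0$, which gives~(ii).
\end{proof}

\begin{prop}\label{key}
Suppose that the system is nondegenerate. If $\deg P\leq e$ and $\pi(P)$ has
depth $>2e$, then $P\in J$.
\end{prop}

\begin{proof}
We use induction on~$e$. The hypothesis implies that $P$ has no constant term,
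which settles the case $e=0$. Let $e\geq1$. Take $\eta_1,\dots,\eta_m$ as in
Proposition~\ref{chain}, with $\kappa=2e+1$. Let $I\subset\BB_L$ be the ideal of
elements of depth $\geq2e-1$, and put
\begin{equation*}
W_j=L\otimes(A\otimes A)_j+I .
\end{equation*}

We first show that $\eta_k\in W_{e-d_k}$ for all~$k$, by descending induction
on~$d_k$. Fix an integer~$\delta$ and suppose this known whenever $d_k>\delta$.
Take cocycles as in Lemma~\ref{lift} and extract the coefficient of
$s^{-q\delta}$ in~\eqref{second}. Since the $\eta_k$ do not depend on~$s$, we
obtain a congruence modulo~$I$ with the following terms.
\begin{itemize}
\item The left-hand side lies in $W_{e-\delta}$.
\item An index $k$ with $d_k<\delta$ contributes $0$.
\item An index $k$ with $d_k>\delta$ contributes $\eta_k$ times an element of
$L\otimes(A\otimes A)_{d_k-\delta}$. This product lies in $W_{e-\delta}$.
\item An index $k$ with $d_k=\delta$ contributes $\beta_k(\ell^0,r^0)\,\eta_k$.
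\end{itemize}
Thus $\sum_{d_k=\delta}\beta_k(\ell^0,r^0)\,\eta_k\in W_{e-\delta}$. As the place
and the vectors $\ell^0,r^0$ vary, the vectors $\beta(\ell^0,r^0)$ span~$L^m$.
Hence $\eta_k\in W_{e-\delta}$ whenever $d_k=\delta$, as claimed.

Apply a $K$-linear retraction $L\to K$ to the coefficients. We find finitely
many polynomials $u_{ki},v_{ki}\in K\langle Z\rangle$ with
$\deg u_{ki}+\deg v_{ki}\leq e-d_k$ and
\begin{equation*}
\eta_k\equiv\eta_k':=\sum_i\pi(u_{ki})\otimes\pi(v_{ki})\pmod I .
\end{equation*}
Put $Q=P-\sum_{k,i}u_{ki}R_kv_{ki}$. Then $\deg Q\leq e$, and since $\pi(R_k)=0$,
\begin{equation*}
\partial_zQ=\partial_zP-\sum_k\eta'_k\,\partial_zR_k .
\end{equation*}
This element lies in $(A\otimes A)_{e-1}$, and by~\eqref{first} it has depth
$\geq2e-1$. By the induction hypothesis on~$e$, the nonzero elements of $A_j$
have depth $\leq2j$ for $j\leq e-1$. Lemma~\ref{tensor}\,(a) now shows that
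$\partial_zQ=0$ for all $z\in Z$.

Let $B=K\langle Z\rangle/J$. Again by the induction hypothesis, the map $B\to A$
is injective on the image of the polynomials of degree $\leq e-1$. So for
every~$z$ the sum $\sum_{u,v}(Q,uzv)\,u\otimes v$ already vanishes in
$B\otimes B$. By telescoping,
\begin{equation*}
Q\otimes1-1\otimes Q=\sum_{z}\sum_{u,v}(Q,uzv)\,(uz\otimes v-u\otimes zv)=0
\end{equation*}
in $B\otimes B$. Hence the image of $Q$ in $B$ is a scalar. Neither $Q$ nor any
element of $J$ has a constant term, so this scalar is zero. Thus $Q\in J$, and
therefore $P\in J$.
\end{proof}

The zero series has infinite depth, so Proposition~\ref{key} proves
Theorem~\ref{main}\,(a). For Part~(b) we bound the order in terms of the depth.
The next two statements hold for every proper system. The first is the
classical Liouville inequality.

\begin{lemma}\label{liouville}
There is an integer $c$ such that for all $j\geq 0$ the nonzero elements of
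$\eps(A_j)$ have order $\leq cj$.
\end{lemma}

\begin{proof}
Choose $g\neq0$ in $K[t]$ such that every $g\,\eps(z)$ is integral over~$K[t]$.
Extend the valuation $-\deg$ of $K(t)$ to an algebraic closure. Let $c_0$ bound
the degrees of $g$ and of all conjugates of the elements~$g\,\eps(z)$.

If $f\in\eps(A_j)$ is nonzero and $j$ is an integer, then $g^jf$ is integral
over~$K[t]$, and its conjugates have degree $\leq c_0j$. The constant term of its
minimal polynomial is thus a nonzero polynomial of degree $\leq c_0j\,[F:K(t)]$.
This polynomial is divisible by $f$ in~$K[[t]]$, which bounds the order of~$f$.
\end{proof}

\begin{prop}\label{order}
Let $d=\max_kd_k$. If $\deg P\leq e$ and $\pi(P)$ has finite depth~$h$, then
\begin{equation*}
\ord\pi(P)\leq h+c\left(md\binom{h+1}{2}+2dh+e\right).
\end{equation*}
\end{prop}

\begin{proof}
For $h=0$ this is Lemma~\ref{liouville}, so let $h\geq1$. Choose $\alpha\in X^h$
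with $\Delta_\alpha\pi(P)\neq0$, and put $\theta=\theta_\alpha\circ\pi$. Degrees
below refer to the filtered ring
$\Lambda=\eps(A)^{\otimes(h+1)}\subset K[[t_0,\dots,t_h]]$.

For $i<j$, consider the $m\times m$ matrix obtained from $(\partial_{y}R_k)$,
$y\in Y$, by evaluating the first tensor factor at $t_i$ and the second at~$t_j$.
Its minors have degree $\leq md$, and its determinant $\delta_{ij}$ has constant
term~$1$. Put $\Pi_{ij}=\prod_{i\leq i'<j'\leq j}\delta_{i'j'}$. We claim that
for $z\in Z$ and $p=j-i\geq1$,
\begin{equation}\label{claim}
\Pi_{ij}\,\theta(z)_{ij}\ \text{ lies in $\Lambda$ and has degree }
\leq md\binom{p+1}2+d(2p-1).
\end{equation}
This is clear for $z\in X$. For $z\in Y$ we use induction on~$p$.

For any polynomial $Q$, the entry $\theta(Q)_{ij}$ is a sum of terms
\begin{equation}\label{terms}
f\cdot\theta(z_1)_{i_0i_1}\cdots\theta(z_b)_{i_{b-1}i_b},
\qquad i=i_0<\dots<i_b=j,
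\end{equation}
where $z_1,\dots,z_b\in Z$ and $f\in\Lambda$ has degree $\leq\deg Q$. In the
equations $\theta(R_k)_{ij}=0$, the terms with $b=1$ and $z_1\in Y$ form a
linear system in the unknowns $\theta(y)_{ij}$, with determinant~$\delta_{ij}$.
For $b\geq2$, the products $\Pi_{i_0i_1},\dots,\Pi_{i_{b-1}i_b}$ involve disjoint
sets of pairs, none of which is $(i,j)$. So after multiplication by
$\Pi_{ij}/\delta_{ij}$, each of the other terms lies in $\Lambda$ and has degree
at most
\begin{equation*}
md\left(\binom{p+1}2-1\right)+d+d(2p-2).
\end{equation*}
Cramer's rule gives~\eqref{claim}.

By \eqref{claim} and~\eqref{terms}, the nonzero series
$\Pi_{0h}\,\Delta_\alpha\pi(P)$ lies in $\Lambda$ and has degree at most
$md\binom{h+1}2+2dh+e$. By Lemmas \ref{liouville} and~\ref{tensor}\,(b), its
order is at most $c$ times this number. On the other hand, its order is at least
$\ord\pi(P)-h$.
\end{proof}

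If $P\notin J$ has degree~$e$, then $\pi(P)$ has depth $h\leq2e$ by
Proposition~\ref{key}. Proposition~\ref{order} therefore completes the proof of
Theorem~\ref{main}.\qed

\section{Examples}\label{sec-exa}

\subsection{Two single equations}\label{sphere}

The equation $y=b+ay^2$, with $X=\{a,b\}$, defines the \L ukasiewicz series
(see \cite[Example\,3.1]{KR}). Give $a$ and $y$ degree~$1$, and $b$ degree~$3$.
The field $F$ is the rational function field in $\eps(a)$ and~$\eps(y)$, so
$\eps(a)\mapsto c/s$, $\eps(y)\mapsto1/s$ defines a place with $L=K(c)$. Since
$\bar R_1=-b-ay^2$, this place is regular, and the conditions
$\lambda(\ell)=\rho(r)=0$ merely determine $\ell_b$ and~$r_b$. We have
$\beta(\ell,r)=-\ell_ar_y$, so the equation is nondegenerate.

Now let the characteristic be different from~$2$, give all letters degree~$1$,
and consider
\begin{equation*}
y=-\tfrac12\,(x_1^2+\dots+x_n^2+y^2).
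\end{equation*}
Its solution satisfies $1+S_1=\sqrt{1-x_1^2-\dots-x_n^2}$. The quadric $V$ is
irreducible. Lemma~\ref{places} applies to the point $\zeta$ with $\zeta_{x_1}=1$,
$\zeta_y=\sqrt{-1}$ and all other coordinates zero. With the standard scalar
product we have
\begin{equation*}
2\lambda(\ell)=\ell\cdot\zeta,\qquad 2\rho(r)=\zeta\cdot r,\qquad
2\beta(\ell,r)=\ell\cdot r .
\end{equation*}
If $n\geq2$, take for both $\ell$ and $r$ the basis vector indexed by~$x_2$. This
shows that the equation is nondegenerate. Hence the algebra
\begin{equation*}
K\langle x_0,\dots,x_n\rangle/(x_0^2+\dots+x_n^2-1)
\end{equation*}
embeds into $K\lla x_1,\dots,x_n\rra$. For $n=1$ it does not, as it is not
commutative: over $\bar K$ there are two anticommuting $2\times2$ matrices with
square~$1/2$.

\subsection{The general system}

Let $K$ have characteristic zero, and let all letters have degree~$1$. We work
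over~$\bar K$.

\begin{proof}[Proof of Theorem~\ref{generic}]
We first check that $V$ is irreducible for a general system. We use Bertini's
theorem in the following form \cite[Th.\,6.3]{Jo}: if a morphism from an
irreducible variety to a projective space has an image of dimension $\geq2$,
then the inverse image of a general hyperplane is irreducible.

Suppose that the zero set $V'$ of $R_1,\dots,R_{k-1}$ is irreducible. Its
dimension is at least $n+1\geq3$. The monomials allowed in $R_k$ include all
quadratic monomials. They therefore define a morphism from $V'\setminus\{0\}$ to
a projective space, whose fibres are contained in lines. The origin is not an
isolated zero of $R_1,\dots,R_k$, so their zero set is irreducible for
general~$R_k$. By induction, the systems with $V$ irreducible form a dense set.
This set is constructible, so it contains a nonempty open set.

Next we consider the highest terms. Call $(\bar R_1,\dots,\bar R_m)$ \emph{good}
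if these forms have nonzero common zeros $\zeta^1,\dots,\zeta^m$ such that
\begin{itemize}
\item at each $\zeta^j$, the Jacobian matrix, $\lambda$ and $\rho$ have rank~$m$;
\item the vectors $\beta(\ell,r)$ with $\lambda(\ell)=\rho(r)=0$, taken at these
points, span~$\bar K^m$.
\end{itemize}
These are open conditions on the variety of forms together with $m$ common
zeros. Where the Jacobian conditions hold, the projection of this variety to the
space of forms is smooth, hence open. So the good forms are an open set. By
Lemma~\ref{places}, a system with good highest terms and irreducible $V$ is
nondegenerate. It remains to find one good tuple of forms.

Regard $Z$ as a basis of~$K^Z$. Let $\Phi=(\Phi_1,\dots,\Phi_m)$ be a bilinear map
$K^Z\times K^Z\to K^m$ with $\Phi(y_j,y_j)=0$ for all~$j$, and put
\begin{equation*}
\bar R_k=\sum_{z,z'}\Phi_k(z,z')\,z\,U_k\,z',\qquad
U_k=\begin{cases}1&\text{if }d_k=2,\\
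y_1^{d_k-2}+\dots+y_m^{d_k-2}&\text{if }d_k\geq3.\end{cases}
\end{equation*}
The basis vector $\zeta^j=y_j$ is a common zero of these forms. At this point
\begin{equation*}
\lambda=\Phi(\,\cdot\,,y_j),\qquad\rho=\Phi(y_j,\,\cdot\,),\qquad\beta=\Phi,
\end{equation*}
and the Jacobian matrix is that of $\lambda+\rho$.

Write $a=x_1$ and $b=x_2$, and let $f_1,\dots,f_m$ be the standard basis
of~$K^m$. In what follows, unlisted values of $\Phi$ on pairs of basis vectors are
zero. If $m=1$, take $\Phi(a,a)=\Phi(b,y_1)=\Phi(y_1,b)=f_1$ and $\ell=r=a$. If
$m\geq2$, choose a permutation $\sigma$ of $\{1,\dots,m\}$ without fixed points,
and take
\begin{gather*}
\Phi(y_i,y_j)=f_i+f_j\quad(i\neq j),\qquad \Phi(b,y_j)=\Phi(y_j,b)=f_j,\\
\Phi(a,y_j)=-f_{\sigma(j)}-f_j,\qquad \Phi(y_j,a)=-jf_j .
\end{gather*}
At $\zeta^j$, the maps $\lambda$ and $\rho$ agree on the span of $b,y_1,\dots,y_m$
and are surjective there. So the three rank conditions hold. The vectors
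$\ell=a+y_{\sigma(j)}$ and $r=a+jb$ satisfy $\lambda(\ell)=\rho(r)=0$, and
\begin{equation*}
\beta(\ell,r)=(j-\sigma(j))\,f_{\sigma(j)} .
\end{equation*}
These $m$ vectors span~$\bar K^m$, so the forms are good.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro}]
General relations have good highest terms, and by Bertini's theorem their
commutative zero set is irreducible. Their Jacobian matrix has rank~$m$ at some
point of this set, since the projective closure is smooth at a point at infinity,
as in Lemma~\ref{places}. Translate this point to the origin, and choose linear
coordinates in which the linear parts of the relations are $y_1,\dots,y_m$. This
preserves irreducibility and goodness, and turns the relations into a
nondegenerate proper system with $n=N-m$. Theorem~\ref{main}\,(a) gives the
embedding. Finally, $K\lla X\rra$ is contained in the Mal'cev--Neumann division
ring of the free group on~$X$, for a suitable ordering (see~\cite{Co}).
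\end{proof}

\end{document}
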